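\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\heading}[1]{\par\bigskip\centerline{\textbf{#1}}\nopagebreak\medskip}
\newcommand{\stmt}[2]{\par\smallskip\noindent(#1)\quad\textit{#2}\par\smallskip}

\begin{document}

\title{Gluing a modular lattice from its atomistic intervals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Herrmann, a modular lattice of finite length is the glued sum of its maximal atomistic intervals. We derive this directly from the modular law. One short induction replaces the structure theory of complemented modular lattices, and neither tolerances nor any general theorem on glued sums is needed.
\end{abstract}

\maketitle

\heading{0. Introduction}

The construction of Hall and Dilworth [6] combines two lattices by identifying a filter of one with an ideal of the other. Herrmann [7] extended it to families indexed by a lattice $S$. He showed that every modular lattice of finite length can be assembled in this way from atomistic ones, that is, from projective geometries. This note gives a short, self-contained proof of his result.

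\medskip
\textbf{Main Theorem} (Herrmann). \textit{Let $M$ be a modular lattice of finite length, and let $S(M)$ be the set of least elements of its maximal atomistic intervals. Then $S(M)$ is a sub-join-semilattice of $M$ and, in the order of $M$, a lattice of finite length. Indexed by their least elements, the maximal atomistic intervals form an $S(M)$-glued system, and the sum of this system is $M$.}
\medskip

The proof in [7] works with the join $a^*$ of the upper neighbors of $a$ and the meet $a^+$ of its lower neighbors. It quotes the theorem that a modular lattice of finite length whose top is a join of atoms is atomistic and coatomistic. It then obtains $(a+b)^+=a^++b^+$ by two nested inductions, and identifies the sum with $M$ through general results on suprema in glued sums and on glued homomorphisms. Worley's version for locally finite lattices with finite covers [9] also draws on the theory of complemented modular lattices.

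Bandelt [1] treats the decomposition by tolerance relations; according to the translator's preface to [7], Herrmann recommends this as the easier approach. It is developed further in [4] and [5], and summarized in [3]. On that route one forms the factor lattice of a tolerance (cf.\ [2]) and verifies the gluing conditions for its blocks. One must also show that in the modular case the blocks are the maximal atomistic intervals.

The proof below quotes no result, and it rests on two observations. The first is that all we need about $M$ fits into a cycle of four conditions (lemma~2.1). Two of the implications are immediate and the other two are dual to each other, so only one needs an argument. The second is that $a$ lies in the interval with index $x$ exactly when $a^+\leqq x\leqq a$. From this the gluing conditions can be read off without ever computing a meet in $S(M)$.

The maps $^*$ and $^+$ and statements (6) and (8) are taken from [7; Lemma~6.1], and our verification of (3) is a variant of [7; Lemma~6.3]. The adjunction $b^+\leqq a\Leftrightarrow b\leqq a^*$ is not new either. It is equivalent to parts (a), (b) of Herrmann's lemma together with their duals, and adjoint maps are a standard tool for tolerances (cf.\ [1, 4, 5]). Our induction is modeled on the usual decomposition into meet-irreducibles; for irreducible elements in connection with gluing, see Reuter [8]. What we offer is the direct proof of lemma~2.1 and the short way from there to the theorem. We have not compared the text line by line with [1, 4, 5, 8], and we claim no priority for individual steps.

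\heading{1. $S$-glued systems and their sums}

A partially ordered set has \emph{finite length} if all its chains are finite. A lattice of finite length is complete and admits descending induction, and any $a<b$ in it are connected by a finite chain of neighbors. We write $a\prec b$ if $a$ is a lower neighbor of $b$, and $a\preceq b$ if $a\prec b$ or $a=b$.

The following definitions are those of [7]. Let $S=(S,\vee,\wedge)$ and $L_x$ $(x\in S)$ be lattices of finite length. The $L_x$ form an \emph{$S$-glued system} if these conditions hold for all $x,y\in S$:

\stmt{1}{For $x\leqq y$, the set $L_x\cap L_y$ is either empty or both a filter of $L_x$ and an ideal of $L_y$.}
\stmt{2}{For $x\leqq y$, the orders of $L_x$ and $L_y$ agree on $L_x\cap L_y$.}
\stmt{3}{$L_x$ and $L_y$ intersect whenever $x\prec y$ in $S$.}
\stmt{4}{$L_x\cap L_y\subseteq L_{x\wedge y}\cap L_{x\vee y}$.}

The \emph{sum} of the system is the set $\bigcup_{x\in S}L_x$, equipped with the transitive closure of the union of the orders of the $L_x$.

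\heading{2. Atomistic intervals}

From now on $M$ is a modular lattice of finite length, with join $a+b$ and meet $ab$. Put
\[
a^*=\sup\{p\mid a\preceq p\},\qquad b^+=\inf\{q\mid q\preceq b\}.
\]
Thus $a\leqq a^*$ and $b^+\leqq b$. The phrases ``a join of elements'' and ``a meet of elements'' always refer to nonempty families. An interval $[a,b]$ is \emph{atomistic} if each of its members is $a$ or a join of atoms of $[a,b]$; equivalently, if each is a join of elements $p\succeq a$. We note two familiar facts.

\stmt{5}{If $a\preceq b$, then $a+c\preceq b+c$ and $ac\preceq bc$.}
\stmt{6}{If $a\leqq c$, then $a^*\leqq c^*$ and $a^+\leqq c^+$.}

\textit{Proof.} By duality it suffices to prove the first half of each. Regarding (5): If $a+c\leqq d\leqq b+c$, then $d=bd+c$ by modularity, and $bd\in[a,b]=\{a,b\}$. Regarding (6): If $a\preceq p$, then $c\preceq p+c$ by (5), so $p\leqq c^*$. \qed

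\medskip
\textbf{Lemma 2.1.} \textit{For any $a,b\in M$ the following are equivalent:}
\begin{enumerate}
\item[(i)] $b\leqq a^*$.
\item[(ii)] \textit{$ab$ is a meet of elements $q\preceq b$.}
\item[(iii)] $b^+\leqq a$.
\item[(iv)] \textit{$a+b$ is a join of elements $p\succeq a$.}
\end{enumerate}

\textit{Proof.} (i) $\Rightarrow$ (ii): Fix $b$ and use descending induction on $a$. If $a$ has at most one upper neighbor, then $a\preceq a^*$, and (5) gives $ab\preceq a^*b=b$. Otherwise $a=cd$ for two distinct upper neighbors $c,d$. By (6), $b\leqq c^*$ and $b\leqq d^*$. By induction, $cb$ and $db$ are meets of elements $q\preceq b$, and hence so is $ab=(cb)(db)$.

(ii) $\Rightarrow$ (iii): We have $b^+\leqq ab\leqq a$.

The implications (iii) $\Rightarrow$ (iv) and (iv) $\Rightarrow$ (i) are the duals of these two, with $a$ and $b$ interchanged. \qed

\medskip
\textbf{Corollary 2.2.} \textit{An interval $[a,b]$ is atomistic if and only if $b\leqq a^*$, or equivalently $b^+\leqq a$.}

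\textit{Proof.} By (i) $\Leftrightarrow$ (iv), an element $c\geqq a$ is a join of elements $p\succeq a$ exactly when $c\leqq a^*$. The second form follows from (i) $\Leftrightarrow$ (iii). \qed

\heading{3. The skeleton and the decomposition}

Define
\[
S=\{b^+\mid b\in M\},\qquad L_x=[x,x^*]\quad(x\in S),
\]
each with the order inherited from $M$, and hence of finite length. Then:

\stmt{7}{For $a\in M$ and $x\in S$, we have $a\in L_x$ if and only if $a^+\leqq x\leqq a$. In particular, $a\in L_{a^+}$.}
\stmt{8}{$b^++c^+=(b+c)^+$. Hence $S$ is a sub-join-semilattice of $M$, and a lattice with $x\vee y=x+y$.}
\stmt{9}{The $L_x$ $(x\in S)$ are exactly the maximal atomistic intervals of $M$. Hence $S=S(M)$.}

\textit{Proof of (7)--(9).} Statement (7) is the equivalence (i) $\Leftrightarrow$ (iii) of lemma~2.1.

Regarding (8): By the same equivalence, for every $a\in M$,
\[
(b+c)^+\leqq a\iff b,c\leqq a^*\iff b^++c^+\leqq a.
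\]
This proves the equation, so $S$ is closed under joins. As $S$ contains $0=0^+$ and has finite length, any two of its elements have a maximal common lower bound in $S$. By closure under joins it is the greatest one.

Regarding (9): By corollary~2.2, every $L_x$ is atomistic, and every atomistic interval $[a,b]$ has $b^+\leqq a$ and so lies in $L_{b^+}$. It remains to show that $L_x\subseteq L_y$ forces $x=y$. Write $x=b^+$. Then $b$ and $x$ lie in $L_x$, hence in $L_y$, and (7) gives $x=b^+\leqq y\leqq x$. \qed

\medskip
\textit{Proof of the main theorem.} In view of (8) and (9), it remains to check (1)--(4) and to determine the sum.

Regarding (1) and (2): If $x\leqq y$, then $x^*\leqq y^*$ by (6). So $L_x\cap L_y$, if nonempty, is the interval $[y,x^*]$, which is a filter of $[x,x^*]$ and an ideal of $[y,y^*]$. Both orders are that of $M$.

Regarding (3): Let $x\prec y$ in $S$, and choose $q$ with $x\leqq q\prec y$ in $M$. Then $x\leqq x+y^+\leqq q<y$. Since $x+y^+\in S$ by (8), it must equal $x$. Thus $y^+\leqq x\leqq y$, and $y\in L_x\cap L_y$ by (7).

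Regarding (4): Let $a\in L_x\cap L_y$. By (7), both $x$ and $y$ lie between $a^+$ and $a$. Since $a^+\in S$, it follows that
\[
a^+\leqq x\wedge y\leqq x\vee y=x+y\leqq a.
\]
By (7) again, $a\in L_{x\wedge y}\cap L_{x\vee y}$.

Finally, if $a\preceq b$ in $M$, then $b^+\leqq a\leqq b$, so $a$ and $b$ both lie in $L_{b^+}$. Hence the $L_x$ cover $M$, and the union of their orders contains every pair of neighbors. This union is contained in the order of $M$, and by finite length its transitive closure is all of that order. So the sum is $M$ as an ordered set, and therefore as a lattice. \qed

\medskip
The further description of the skeleton in [7] is not needed above, but it follows at once.

\medskip
\textbf{Addendum 3.1.} \textit{For $a\in M$, the greatest element of $S(M)$ below $a$ is $a^{*+}$. Consequently $S(M)=\{x\mid x^{*+}=x\}$, its greatest element is $1^+$, and $x\wedge y=(xy)^{*+}$. The system is monotone in the strict sense: no $L_x$ is contained in another.}

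\textit{Proof.} Lemma~2.1 with $b=a^*$ gives $a^{*+}\leqq a$. If $b^+\leqq a$, then $b\leqq a^*$, so $b^+\leqq a^{*+}$ by (6). This proves the first assertion, and the consequences follow on taking $a=x$, $a=1$ and $a=xy$. The last assertion was shown in the proof of (9). \qed

\heading{References}

\begin{enumerate}
\item[1.] Bandelt, H.-J.: Tolerance relations on lattices. Bull.\ Austral.\ Math.\ Soc.\ \textbf{23}, 367--381 (1981).
\item[2.] Cz\'edli, G.: Factor lattices by tolerances. Acta Sci.\ Math.\ (Szeged) \textbf{44}, 35--42 (1982).
\item[3.] Cz\'edli, G., Grygiel, J., Grygiel, K.: Distributive lattices determined by weighted double skeletons. Algebra Universalis \textbf{69}, 313--326 (2013).
\item[4.] Day, A., Herrmann, C.: Gluings of modular lattices. Order \textbf{5}, 85--101 (1988). Corrigendum: Order \textbf{23}, 169--171 (2006).
\item[5.] Ganter, B., Wille, R.: Formal Concept Analysis: Mathematical Foundations. Berlin: Springer 1999.
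\item[6.] Hall, M., Dilworth, R.\,P.: The imbedding problem for modular lattices. Ann.\ of Math.\ \textbf{45}, 450--456 (1944).
\item[7.] Herrmann, C.: $S$-verklebte Summen von Verb\"anden. Math.\ Z.\ \textbf{130}, 255--274 (1973). English translation with notes by D.\,R.\ Worley: $S$-glued sums of lattices, arXiv:2409.10738.
\item[8.] Reuter, K.: The Kurosh--Ore exchange property. Acta Math.\ Hungar.\ \textbf{53}, 119--127 (1989).
\item[9.] Worley, D.\,R.: On the structure of modular lattices --- Unique gluing and dissection. arXiv:2502.08934 (2025).
\end{enumerate}

\end{document}
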